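\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}

\title{An operator approach to the singular values\\
of a large auto-covariance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_T$ be the lag-$s$ sample auto-covariance matrix of $p$-dimensional
vectors with independent standardized entries, where $p/T\to y>0$. Wang and Yao
used graph enumeration to study the limiting spectral distribution of
$X_TX_T^\top$ and the convergence of its largest eigenvalue to the right edge of
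the limit. We obtain both from one elementary operator estimate. First, the
limiting moments follow from a short recursion. Second, the sharp bound on the
largest eigenvalue reduces to an inequality between four vectors, and requires
no counting. Under the Lindeberg condition of Wang and Yao, the spectral
distribution converges almost surely and the largest eigenvalue converges in
probability. We show by an example that the second convergence need not be
almost sure, and prove that it is under a further condition, which holds for
i.i.d.\ entries with finite fourth moment.

\medskip\noindent
\textbf{Keywords:} Auto-covariance matrix; Singular values; Largest eigenvalue;
Creation and annihilation operators; Hoeffding decomposition.

\noindent\textbf{Mathematics Subject Classification:} 60B20, 60F15.
\end{abstract}

\section{Introduction}

Let $\varepsilon_t=(\varepsilon_{1t},\dots,\varepsilon_{pt})^\top$, $t\ge1$, be
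real random vectors with independent entries of mean zero and variance one. For
a fixed lag $s\ge1$, put
\[
X_T=\frac1T\sum_{t=1}^{T}\varepsilon_{t+s}\varepsilon_t^\top,
\qquad A_T=X_TX_T^\top .
\]
These matrices arise in the factor model $x_t=\Lambda f_t+\varepsilon_t+\mu$,
where the number of factors is read off from the large singular values of a
lagged auto-covariance matrix \cite{LY}. To use such a method one has to know
how large the singular values produced by the noise alone can be. We work in the
regime where $p=p(T)$ and $p/T\to y\in(0,\infty)$.

If $l_1\ge\dots\ge l_p$ are the eigenvalues of $A_T$, its \emph{empirical
spectral distribution} is $F^{A_T}=p^{-1}\sum_j\delta_{l_j}$, and a weak limit
of these measures is a \emph{limiting spectral distribution} (LSD). For sample
covariance matrices the LSD was found in \cite{MP}, and the limit of the largest
eigenvalue in \cite{Geman,YBK}. The same two questions for $X_T+X_T^\top$ were
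answered in \cite{Jin,WJ}.

The LSD of $A_T$ was first obtained by Li, Pan and Yao \cite{LPY} through the
Stieltjes transform; see \cite{BB,LT} for free probability treatments of
auto-covariance matrices. Wang and Yao \cite{WY} computed its moments and
identified the limit of $l_1$ as
\begin{equation}\label{b}
b=\tfrac18\left(-1+20y+8y^2+(1+8y)^{3/2}\right).
\end{equation}
They classify the graphs in the expansion of $\E\tr A_T^k$, count the leading
ones by coupled random walk recursions, and estimate the others when $k$ grows
with $T$. A general route to such norm limits is the theory of strong asymptotic
freeness \cite{BC,BBvH,BvH}, which rests on linearization and on resolvent or
interpolation estimates, and leaves the norm of a free operator to be computed.

The purpose of this paper is to give short proofs that need none of these tools.
Write $X_T=UV^\top$, where $U$ and $V$ are the two normalized data matrices.
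When $U$ and $V$ act on random vectors of low polynomial degree, each is nearly
the sum of a creation part and an annihilation part, and an annihilation part
times a creation part is nearly deterministic (Lemma~\ref{key}). First, this
rule gives the LSD (Theorem~\ref{lsd}). Second, it turns the bound on $l_1$ into
the following fact: $\ip{u+u'}{v+v'}^2\le b$ whenever $\|u\|^2,\|v\|^2\le y$ and
$u',v'$ are orthonormal (Theorem~\ref{edge}).

One correction is needed. Theorem~2 of the preprint \cite{WY} asserts that
$l_1\to b$ almost surely under a Lindeberg condition alone. This is false
(Remark~\ref{counter}): the truncation made there preserves the LSD but not the
almost sure behaviour of $l_1$. We prove convergence in probability under
exactly that condition. We prove almost sure convergence for the truncated
entries to which the argument of \cite{WY} is applied, for i.i.d.\ entries with
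finite fourth moment, and for entries with bounded moments of order $4+\nu$, the
setting in which the result is used in \cite{LLL}. All statements from \cite{WY}
are quoted from the 2014 preprint; we make no claim about the hypotheses of the
journal version.

The closest work in method is that of Bandeira, Kunisky, Nizi\'c-Nikolac,
Pesenti and Wang \cite{Fock}. They bound the norm of a Gaussian matrix by
splitting it into creation and annihilation parts on polynomials of low degree;
related arguments appear in \cite{CC,Heidary}. Lemma~\ref{key} is a version of
this mechanism for independent entries with arbitrary bounded laws. It combines
the quantum decomposition of a random variable \cite{HO} with the
Hoeffding--Efron--Stein decomposition \cite{ES}. The way non-crossing pairings
arise is that of Voiculescu's Fock space model \cite{NS}, and the free parameter
in Lemma~\ref{four} is in the spirit of Lehner's formula \cite{Lehner}. What we
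add is the direct treatment of the product $UV^\top$ of two dependent matrices,
and the removal of the truncation.

Section~\ref{s:op} contains the operator estimate. The LSD is derived in
Section~\ref{s:lsd} and the largest eigenvalue is treated in
Section~\ref{s:edge}. Section~\ref{s:large} supplies the extra step needed for
$l_1$ when nothing beyond the Lindeberg condition is assumed.

\section{Some operator theory}\label{s:op}

Throughout the paper, $e=(i,t)$ ranges over $i\le p$, $t\le T+s$, and
$Y=T^{-1/2}(\varepsilon_e)$. For a $p\times(T+s)$ matrix $D$, let $U_D$ consist
of its last $T$ columns and $V_D$ of its first $T$ columns, and let
$X_D=U_DV_D^\top$. With $U=U_Y$ and $V=V_Y$ we have $X_T=UV^\top$. The spectral
and Frobenius norms of a matrix are denoted by $\|\cdot\|$ and $\|\cdot\|_F$. In
this section the $\varepsilon_e$ are independent and
\begin{equation}\label{bdd}
\E\varepsilon_e=0,\qquad \E\varepsilon_e^2\le1,\qquad
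|\varepsilon_e|\le3T^{1/3}.
\end{equation}
Random vectors that are functions of $(\varepsilon_e)$ carry the inner product
$\ip fg=\E f^\top g$ and the associated norm $\|f\|$. Random variables and
random matrices act on them by multiplication.

\begin{definition}
$\cP_n$ is the set of random vectors whose coordinates are polynomials of
\textbf{degree} at most $n$ in the $\varepsilon_e$. For an operator $S$, put
$\|S\|_n=\sup\{\|Sf\|:f\in\cP_n,\ \|f\|\le1\}$.
\end{definition}

\begin{definition}
Let $\E_e$ be integration over $\varepsilon_e$ alone, and let $Q_e=1-\E_e$. The
\textbf{creation operator} is $a_ef=\varepsilon_e\E_ef$. Its adjoint
$a_e^*f=\E_e(\varepsilon_ef)$ is the \textbf{annihilation operator}.
\end{definition}

Operators attached to different indices commute, and $\E\varepsilon_e=0$ gives
\begin{equation}\label{alg}
\varepsilon_e=a_e+a_e^*+Q_e\varepsilon_eQ_e,\qquad a_e=Q_ea_e,\qquad
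a_e^*a_e=(\E\varepsilon_e^2)(1-Q_e).
\end{equation}
In particular $a_e$ is a contraction. The $Q_e$ are commuting orthogonal
projections, so $f$ is the orthogonal sum of the vectors
$f_J=\prod_{e\in J}Q_e\prod_{e\notin J}\E_ef$. If $f\in\cP_n$ and $|J|>n$, every
monomial of $f$ misses a variable of $J$, so $f_J=0$. Hence
\begin{equation}\label{es}
\sum_e\|Q_ef\|^2=\sum_J|J|\,\|f_J\|^2\le n\|f\|^2,\qquad f\in\cP_n .
\end{equation}

\begin{definition}
A \textbf{block} is a submatrix $W$ of $Y$ or of $Y^\top$. The operator $W_+$
(respectively $W_-$) is obtained from $W$ by replacing each $\varepsilon_e$ with
$a_e$ (respectively $a_e^*$).
\end{definition}

The operators $W,W_+,W_-$ map $\cP_n$ into $\cP_{n+1}$. The operator $W_-$ kills
constant vectors, and its adjoint is $(W^\top)_+$.

\begin{lemma}\label{key}
For blocks $W$ and $W'$ such that $WW'$ is defined,
\[
\|W-W_+-W_-\|_n\le\frac{3(n+2)}{T^{1/6}},\qquad
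\|W_-W'_+-\E(WW')\|_n\le\frac{n+2}{T}.
\]
\end{lemma}

\begin{proof}
Both operators map $\cP_n$ into $\cP_{n+2}$, so it suffices to bound their
bilinear forms on unit vectors $f,g\in\cP_{n+2}$. Write
$W_{ij}=T^{-1/2}\varepsilon_{e(i,j)}$ and
$W'_{jl}=T^{-1/2}\varepsilon_{e'(j,l)}$; each of the maps $e(\cdot,\cdot)$,
$e'(\cdot,\cdot)$ is injective. By \eqref{alg}, Cauchy--Schwarz and \eqref{es},
\[
|\ip f{(W-W_+-W_-)g}|
\le\frac3{T^{1/6}}\sum_{i,j}\|Q_{e(i,j)}f_i\|\,\|Q_{e(i,j)}g_j\|
\le\frac{3(n+2)}{T^{1/6}}.
\]
Next, $a_e^*a_{e'}-\E(\varepsilon_e\varepsilon_{e'})$ equals $a_{e'}a_e^*$ if
$e\ne e'$, and $-(\E\varepsilon_e^2)Q_e$ if $e=e'$. In both cases it has the
form $Q_{e'}SQ_e$ with $S$ a contraction. The same argument therefore gives
\[
|\ip f{(W_-W'_+-\E(WW'))g}|
\le\frac1T\sum_{i,j,l}\|Q_{e'(j,l)}f_i\|\,\|Q_{e(i,j)}g_l\|
\le\frac{n+2}T.\qedhere
\]
\end{proof}

If $W$ has $r$ rows and $c$ columns, then
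\begin{equation}\label{pm}
\|W_+\|_n^2\le\frac{r+n+2}T,\qquad \|W_-\|_n^2\le\frac{c+n+3}T .
\end{equation}
The first bound follows from $\|W_+f\|^2=\ip f{(W^\top)_-W_+f}$ and
$\E(W^\top W)\le(r/T)I$. The second follows from the first, since
$\|W_-f\|^2=\ip f{(W^\top)_+W_-f}\le\|f\|\,\|(W^\top)_+\|_{n+1}\|W_-f\|$.

\section{LSD of $A_T$ using the operator estimate}\label{s:lsd}

Both the moments and the edge of the LSD are governed by the polynomial
\[
\varphi(z)=y(1+z)^2(1+yz).
\]
On $(0,\infty)$ the function $\varphi(z)/z$ is smallest where $2yz^2+z=1$, that
is, at $z_0=2/(1+\rho)<1$ with $\rho=\sqrt{1+8y}$. Substituting this value,
\begin{equation}\label{min}
\min_{z>0}\frac{\varphi(z)}z=\frac{(\rho-1)(\rho+3)^3}{64}=b .
\end{equation}

\begin{theorem}\label{lsd}
Assume the following.

\noindent\textup{(a)} The entries $\varepsilon_{it}$, which may depend on $T$,
are independent and real, with $\E\varepsilon_{it}=0$ and
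$\E\varepsilon_{it}^2=1$, and for every $\eta>0$
\[
\frac1{\eta^4pT}\sum_{i,t}\E\left(\varepsilon_{it}^4
\one_{\{|\varepsilon_{it}|\ge\eta T^{1/4}\}}\right)\to0 .
\]
\textup{(b)} $T\to\infty$ and $p/T\to y\in(0,\infty)$.

\noindent Then, almost surely, $F^{A_T}$ converges weakly to the distribution
$F$ with moments
\begin{equation}\label{mk}
m_k=\frac1k\sum_{i=0}^{k-1}\binom{2k}i\binom k{i+1}y^{2k-1-i},\qquad k\ge1 .
\end{equation}
The right endpoint of the support of $F$ is $b$.
\end{theorem}

\begin{remark}
We shall see that $z(x)=\sum_{k\ge1}m_kx^k$ solves $z=x\varphi(z)$. The
Stieltjes transform $m(w)=\int(\lambda-w)^{-1}dF(\lambda)$ satisfies
$-wm(w)=1+z(1/w)$ for large $|w|$, so we recover the equation
$y^2w^2m^3+y(y-1)wm^2-wm-1=0$ of \cite{LPY}.
\end{remark}

The large entries will be described by
$\xi_e=\varepsilon_e\one_{\{|\varepsilon_e|>T^{1/3}\}}$, $\theta_e=\E\xi_e^2$
and $q_e=P(\xi_e\ne0)$. The Lindeberg condition is used only through its
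consequences
\begin{equation}\label{tails}
\sum_e\E\xi_e^4=o(T^2),\qquad \sum_e\theta_e=o(T^{4/3}),\qquad
\sum_eq_e=o(T^{2/3}).
\end{equation}
The truncated variables $\zeta_e=\varepsilon_e-\xi_e+\E\xi_e$ satisfy
\eqref{bdd}, and $\E\zeta_e^2=1-\theta_e-(\E\xi_e)^2\ge1-2\theta_e$.

\begin{proof}[Proof of Theorem~\ref{lsd}]
We begin with two standard reductions, the first as in \cite{GL}. Changing one
vector $\varepsilon_t$ alters $X_T$ by a matrix of rank at most $2$, and hence
alters the distribution function $F^{A_T}(x)$ by at most $2/p$
\cite[Theorem A.44]{BS}. The bounded differences inequality \cite{McD} gives
\[
P\left(|F^{A_T}(x)-\E F^{A_T}(x)|>\delta\right)
\le2\exp\left(-\frac{\delta^2p^2}{2(T+s)}\right).
\]
By the Borel--Cantelli lemma it is enough to prove that $\E F^{A_T}\to F$.

Next, let $\tilde\varepsilon_e=\zeta_e\pm(1-\E\zeta_e^2)^{1/2}$, with
independent fair signs. These variables satisfy \eqref{bdd}, have variance one,
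and $\E(\varepsilon_e-\tilde\varepsilon_e)^2\le3\theta_e$. The $\ell^1$ distance
between the ordered singular values of two matrices is at most the trace norm of
their difference \cite{Mirsky}. For $UV^\top$ and $\tilde U\tilde V^\top$ the
expected distance is thus at most
\[
\E\left(\|U-\tilde U\|_F\|V\|_F+\|\tilde U\|_F\|V-\tilde V\|_F\right)
\le2\Big(\frac{3p}T\sum_e\theta_e\Big)^{1/2}=o(p).
\]
So we may assume \eqref{bdd}, with all variances equal to one.

For a word $w$ in the letters $U,V,U^\top,V^\top$, consider the non-crossing
pairings of its letters in which each letter is paired with its transpose. A
pair has weight $c(W)$, where $W$ is its left letter and
\[
c(U)=c(V)=1,\qquad c(U^\top)=c(V^\top)=y .
\]
Let $\tau(w)$ be the sum over these pairings of the product of the weights; the
empty word has $\tau=1$. We prove two assertions:
\begin{align}
p^{-1}\E\tr A_T^k&\to\mu_k:=\tau\big((UV^\top VU^\top)^k\big),\label{as1}\\
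\mu_k&=m_k .\label{as2}
\end{align}

\noindent\textbf{The proof of \eqref{as1}.}
Call a word admissible if $U$ and $V$ can be followed only by $U^\top$ or
$V^\top$, $U^\top$ only by $U$, and $V^\top$ only by $V$. The word
$A_T^k=(UV^\top VU^\top)^k$ is admissible, and deleting a letter together with
an adjacent copy of its transpose preserves admissibility. We have
\[
\E UU^\top=\E VV^\top=I,\qquad \E U^\top U=\E V^\top V=\tfrac pTI,\qquad
\E UV^\top=\E VU^\top=0,
\]
the last because $s\ge1$. So for neighbouring letters $W,W'$ of an admissible
word, Lemma~\ref{key} says that, up to $o(1)$ in each fixed norm $\|\cdot\|_n$,
\begin{equation}\label{rule}
W=W_++W_-,\qquad W_-W'_+=c(W)\one_{\{W'=W^\top\}}\,I .
\end{equation}
By \eqref{pm}, these substitutions may be made inside any product of fixed
length.

Now $\E(A_T^k)_{ii}=\ip{\mathbf e_i}{A_T^k\mathbf e_i}$, where $\mathbf e_i$ is
the constant $i$th basis vector. Expand every letter by the first rule in
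\eqref{rule}, and apply the second rule to each term for as long as possible. If
the term is not zero and some letters remain, then the last one has sign $-$ or
the first one has sign $+$. Such a term contributes nothing, because
annihilation parts kill $\mathbf e_i$. A term therefore survives exactly when
its signs, with $-$ read as an opening and $+$ as a closing bracket, form one of
the pairings counted by $\tau$. It then tends to the weight of this pairing,
uniformly in $i$. This proves \eqref{as1}.

\medskip\noindent\textbf{The proof of \eqref{as2}.}
Splitting a pairing at the partner of the first letter gives
\[
\tau(Ww)=c(W)\sum_{w=w'W^\top w''}\tau(w')\tau(w'').
\]
Put $\alpha_k=\tau\big((U^\top UV^\top V)^k\big)$ and
$\beta_k=\tau\big(V^\top V(U^\top UV^\top V)^k\big)$. Since $\tau$ is unchanged
when $U$ and $V$ are exchanged, we obtain $\mu_0=\alpha_0=1$ and, for $k\ge0$,
\[
\mu_{k+1}=\sum_{j=0}^k\beta_j\mu_{k-j},\qquad
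\alpha_{k+1}=y\sum_{j=0}^k\mu_j\beta_{k-j},\qquad
\beta_k=y\sum_{j=0}^k\mu_j\alpha_{k-j}.
\]
Let $z=\sum_{k\ge1}\mu_kx^k$. The first two relations show that
$\sum\alpha_kx^k=1+yz$, and the third that $\sum\beta_kx^k=y(1+z)(1+yz)$. The
first relation then reads $z=x\varphi(z)$. By Lagrange inversion
\cite[Theorem 5.4.2]{Stanley},
\[
\mu_k=\frac1k[z^{k-1}]\,\varphi(z)^k
=\frac{y^k}k\sum_{i=0}^{k-1}\binom{2k}i\binom k{k-1-i}y^{k-1-i}=m_k .
\]

\noindent\textbf{Carleman condition and the right endpoint.}
The coefficients of $\varphi$ are nonnegative, so
$m_k\le\varphi(z_0)^k/z_0^{k-1}\le b^k$. Hence the moments determine a
distribution $F$ on $[0,b]$, and $\E F^{A_T}\to F$. If the support of $F$ ended
before $b$, the series $z(x)$ would converge at some $x>1/b$. This would give
$\varphi(z)/z=1/x<b$ with $z>0$, contrary to \eqref{min}.
\end{proof}

\begin{remark}
The matrices $U$ and $V$ share almost all their entries, and $\E U^\top V$ is
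$p/T$ times a shift matrix. This dependence is invisible in the limit because
neither $U^\top V$ nor $V^\top U$ occurs in an admissible word.
\end{remark}

\section{The limit of the largest eigenvalue of $A_T$}\label{s:edge}

From now on $k=\lceil\log^2T\rceil$. The estimate we need for a random
$p\times(T+s)$ matrix $D$ is
\begin{equation}\label{high}
\begin{aligned}
\E\tr(X_DX_D^\top)^k&\le p\,\big(b+o(1)\big)^k,\\
\E\tr(WW^\top)^k&\le p\,\big(1+\sqrt y+o(1)\big)^{2k}
\quad\text{for }W=U_D,V_D .
\end{aligned}
\end{equation}
Theorem~\ref{growing} below proves it whenever the entries of $\sqrt TD$ are
independent and satisfy \eqref{bdd}. We first draw the conclusion.

\begin{theorem}\label{edge}
Under \textup{(a)} and \textup{(b)}, $l_1\to b$ in probability. The convergence
is almost sure if one of the following holds as well:

\noindent\textup{(c)} $\max_e|\varepsilon_e|\le T^{1/3}$ for all large $T$;

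\noindent\textup{(c$'$)} the moments $\E\varepsilon_e^4$ are uniformly bounded,
and $T^{-1/2}\max_e|\varepsilon_e|\to0$ almost surely.
\end{theorem}

\begin{remark}
For a single array $(\varepsilon_{it})_{i,t\ge1}$, both (a) and (c$'$) hold if
the standardized entries are i.i.d.\ with finite fourth moment, or independent
with $\sup\E|\varepsilon_{it}|^{4+\nu}<\infty$ for some $\nu>0$. Indeed, in
either case $\sum_{i,t}P(|\varepsilon_{it}|>\eta\sqrt{i+t})<\infty$ for every
$\eta>0$, and the Borel--Cantelli lemma controls the maximum.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{edge}]
Since $b$ lies in the support of $F$, Theorem~\ref{lsd} gives $\liminf l_1\ge b$
almost surely. For the upper bound, let $D$ satisfy \eqref{high}. By Markov's
inequality, for every $\delta>0$,
\begin{equation}\label{sum}
\sum_TP\left(\|X_D\|^2>b+\delta\ \text{ or }\
\max(\|U_D\|,\|V_D\|)>2+\sqrt y\right)<\infty .
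\end{equation}
Moreover $l_1=\|X_T\|^2$ and
\begin{equation}\label{pert}
\|X_T-X_D\|\le\|Y-D\|\left(\|U_D\|+\|V_D\|+\|Y-D\|\right).
\end{equation}
Take $D=T^{-1/2}(\zeta_e)$ and put $B=T^{-1/2}(\xi_e)$, so that $Y-D=B-\E B$.
As $(\E\xi_e)^2\le q_e$, \eqref{tails} gives $\|\E B\|_F\to0$. Thus $l_1\to b$
almost surely provided that $\|B\|\to0$ almost surely.

Under (c), $B=0$ for large $T$. Under (c$'$), $q_e=O(T^{-4/3})$, so the
probability that some row or column of $B$ has at least seven nonzero entries is
$O(T\cdot T^{-7/3})$, which is summable. Hence, almost surely,
$\|B\|\le6\max_e|B_e|$ for large $T$, and this tends to zero.

Convergence in probability under (a) and (b) alone uses another choice of $D$,
made in Section~\ref{s:large}.
\end{proof}

It remains to establish \eqref{high}. The constant $b$ comes from the next
lemma.

\begin{lemma}\label{four}
Let $0\le\delta\le1$, and let $u,v,u',v'$ be vectors of a real Hilbert space
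with
\begin{equation}\label{geo}
\|u\|^2,\|v\|^2\le y+\delta,\qquad \|u'\|^2,\|v'\|^2\le1+\delta,\qquad
|\ip{u'}{v'}|\le\delta .
\end{equation}
Then $\ip{u+u'}{v+v'}^2\le b+O(\delta)$, with a constant depending only on $y$.
\end{lemma}

\begin{proof}
Put $\alpha=\ip v{u'}$, $\beta=\ip v{v'}$ and $\gamma=\ip u{v+v'}$, so that the
inner product to be bounded is $\alpha+\gamma$. The Gram matrix of $u',v'$ has
norm at most $1+2\delta$, so $\alpha^2+\beta^2\le y+O(\delta)$. By
Cauchy--Schwarz, $\gamma^2\le y(y+1+2\beta)+O(\delta)$. With $z=z_0$, and using
$2y\beta-\beta^2/z\le y^2z$,
\begin{align*}
(\alpha+\gamma)^2\le(1+z)\Big(\frac{\alpha^2}z+\gamma^2\Big)
&\le(1+z)\Big(\frac{y-\beta^2}z+y^2+y+2y\beta\Big)+O(\delta)\\
&\le(1+z)\Big(\frac yz+y^2+y+y^2z\Big)+O(\delta)
=\frac{\varphi(z)}z+O(\delta).
\end{align*}
By \eqref{min}, $\varphi(z_0)/z_0=b$.
\end{proof}

\begin{definition}
A $p\times(T+s)$ matrix $D$ with entries in $\cP_1$ \textbf{splits} if,
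uniformly over unit vectors $f,g\in\cP_{4k}$, one can write
\[
U_D^\top f=u+u'+o(1),\qquad V_D^\top g=v+v'+o(1),
\]
where $u,v,u',v'$ satisfy \eqref{geo} with $\delta=o(1)$.
\end{definition}

\begin{theorem}\label{growing}
Let the $\varepsilon_e$ be independent, and assume \eqref{bdd} and \textup{(b)}.
Then $Y$ splits, and every matrix that splits satisfies \eqref{high}.
\end{theorem}

\begin{proof}
For $Y$, Lemma~\ref{key} allows us to take
\[
u=(U^\top)_-f,\qquad u'=(U^\top)_+f,\qquad v=(V^\top)_-g,\qquad v'=(V^\top)_+g .
\]
The four norm bounds in \eqref{geo} are given by \eqref{pm}. Also
$\ip{u'}{v'}=\ip f{U_-(V^\top)_+g}=o(1)$ by Lemma~\ref{key}, since
$\E UV^\top=0$.

Now suppose that $D$ splits. By Lemma~\ref{four}, for unit vectors
$f,g\in\cP_{4k}$,
\[
|\ip f{X_Dg}|=|\ip{U_D^\top f}{V_D^\top g}|\le\sqrt b+o(1).
\]
Both $X_D$ and $X_D^\top$ raise the degree by at most $2$, so $\|X_D\|_{4k-2}$
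and $\|X_D^\top\|_{4k-2}$ are at most $\sqrt b+o(1)$. Applying them alternately
to the constant vector $\mathbf e_i$, we find
\[
\E\tr(X_DX_D^\top)^k
=\sum_{i=1}^p\ip{\mathbf e_i}{(X_DX_D^\top)^k\mathbf e_i}
\le p\,(b+o(1))^k .
\]
For $W=U_D$ or $V_D$, the same argument starts from
$|\ip f{WW^\top g}|\le\|W^\top f\|\,\|W^\top g\|\le(1+\sqrt y+o(1))^2$.
\end{proof}

\begin{remark}\label{counter}
Conditions (a) and (b) do not imply almost sure convergence of $l_1$, even when
the fourth moments are bounded. Take $p=T$ and a single array of independent
symmetric entries, with $|\varepsilon_{it}|=1$ for $t\le2$. For $t\ge3$ let
\[
|\varepsilon_{it}|=M_t:=t^{1/2}(\log t)^{1/8}
\quad\text{with probability}\quad\pi_t=\frac1{t^2\log t},
\]
and let $|\varepsilon_{it}|=\sigma_t$ otherwise, where $\sigma_t$ makes the
variance one. Then $\sigma_t\le1$, $\sigma_t\to1$ and
$\pi_tM_t^4=(\log t)^{-1/2}\to0$, so (a) holds. Since
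$\sum_t\sum_{i\le t/2}\pi_t=\infty$, there are almost surely infinitely many $t$
such that $|\varepsilon_{it}|=M_t$ for some $i\le t/2$. For such a large $t$,
put $T=t-s$. The leading $(T-1)\times(T-1)$ corner of $TX_T$ differs from
$(T-1)X_{T-1}$ by the same corner of $\varepsilon_t\varepsilon_{t-s}^\top$,
whose norm is at least $M_t\sigma_{t-s}\sqrt{T-1}\sim T(\log T)^{1/8}$.
Therefore $\limsup l_1=\infty$ almost surely.
\end{remark}

\section{Treatment of the large entries}\label{s:large}

In this section we finish the proof of Theorem~\ref{edge}, assuming only (a) and
(b). Now $\|B\|$ need not be small, because in a few rows or columns the large
entries may carry all the variance. We condition on $B$ and divide it between
the creation and annihilation parts.

\subsection{Making the small entries independent of the large ones}

Let $\varepsilon'_e=\varepsilon_e$ if $\xi_e=0$. Otherwise draw $\varepsilon'_e$
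independently from the law of $\varepsilon_e$ given $\xi_e=0$. The matrix
$G=T^{-1/2}(\varepsilon'_e-\E\varepsilon'_e)$ is then independent of $B$. Since
$q_e\le T^{-2/3}\theta_e$ and $\theta_e\le1$,
\begin{equation}\label{var}
\var\varepsilon'_e\le\E\varepsilon_e'^2=\frac{1-\theta_e}{1-q_e}
\le1-\theta_e+q_e\le1 .
\end{equation}
So Section~\ref{s:op} and Theorem~\ref{growing} apply with $G$ in place of $Y$,
and below $\cP_n$ refers to the entries of $G$. The entries of
$\sqrt T(Y-G-B)$ are $\E\varepsilon'_e-\varepsilon'_e\one_{\{\xi_e\ne0\}}$. They
have second moment $O(q_e)$, because $\E\varepsilon'_e=-\E\xi_e/(1-q_e)$. By
\eqref{tails},
\begin{equation}\label{close}
\E\|Y-G-B\|_F^2\to0 .
\end{equation}

\subsection{Heavy and light rows}

Call row $i$ heavy if $\sum_t\theta_{it}>T^{2/3}$, and light otherwise. Write
$B=H+L$, where $H$ keeps the heavy rows and $L$ the light ones. By
\eqref{tails} there are at most $T^{2/3}$ heavy rows for large $T$. Hence the
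second moments of the entries add up to at most $T^{-1/3}$ in each column of $H$
and in each row of $L$.

If a matrix $D$ has independent centered entries and $c_t=\sum_i\E D_{it}^2$,
then expanding the squares gives
\[
\E\|DD^\top-\E DD^\top\|_F^2\le\sum_{i,t}\E D_{it}^4+\sum_tc_t^2,\qquad
\E\|X_D\|_F^2=\sum_{t\le T}c_{t+s}c_t\le\sum_tc_t^2,
\]
the second when $D$ is $p\times(T+s)$. Apply the first bound to the centered
versions of $L^\top$, $U_H$ and $V_H$, and the second to that of $H$. In each
case $\sum\E D_{it}^4=o(1)$ and $\sum c_t^2\le T^{-1/3}\sum c_t=o(1)$ by
\eqref{tails}. The matrices $\E DD^\top$ are diagonal and bounded, so the
centered matrices have norms bounded in probability. As $\|\E B\|_F\to0$,
undoing the centering changes the products $DD^\top$ and $X_D$ by $o(1)$ in
probability.

By \eqref{var}, $\var\varepsilon'_e+\var\xi_e\le1+T^{-2/3}$. Consequently there
is a sequence $\delta_T\to0$ such that, with probability tending to one,
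\begin{equation}\label{good}
\begin{gathered}
\E G^\top G+L^\top L\le(y+\delta_T)I,\qquad \|U_HV_H^\top\|\le\delta_T,\\
\E U_GU_G^\top+U_HU_H^\top\le(1+\delta_T)I,\qquad
\E V_GV_G^\top+V_HV_H^\top\le(1+\delta_T)I,
\end{gathered}
\end{equation}
and, by \eqref{tails} again, $B$ has at most $T^{2/3}$ nonzero entries. This
event depends only on $B$.

\subsection{Completion of the proof of Theorem~\ref{edge}}

Fix a value of $B$ in this event. We check that $G+B$ splits; all errors below
are uniform in $B$. For unit vectors $f,g\in\cP_{4k}$, Lemma~\ref{key} allows us
to take
\[
u=(U_G^\top)_-f+U_L^\top f,\qquad u'=(U_G^\top)_+f+U_H^\top f,
\]
and likewise $v,v'$, with $V$ and $g$ in place of $U$ and $f$.

The matrices $U_H^\top,V_H^\top,U_L,V_L$ are now deterministic, have bounded
norms by \eqref{good}, and have at most $T^{2/3}$ nonzero rows. For a block $W$
of $G$ and $h\in\cP_{4k+1}$, the restriction of $W_+h$ to any $T^{2/3}$
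coordinates has norm $o(1)\|h\|$, by \eqref{pm} applied to those rows of $W$.
So when we expand the following inner products, the mixed terms are negligible,
and Lemma~\ref{key} and \eqref{good} give
\begin{align*}
\|u'\|^2&=\ip f{(\E U_GU_G^\top+U_HU_H^\top)f}+o(1)\le1+o(1),\\
\ip{u'}{v'}&=\ip f{U_HV_H^\top g}+o(1)=o(1),\\
\|((U_G)_++U_L)h\|^2&=\ip h{(\E U_G^\top U_G+U_L^\top U_L)h}+o(1)\|h\|^2
\le(y+o(1))\|h\|^2 .
\end{align*}
Since $\|u\|^2=\ip f{((U_G)_++U_L)u}$, the last line with $h=u$ yields
$\|u\|^2\le y+o(1)$. The bounds on $v$ and $v'$ are obtained in the same way.

Thus $D=G+B$ splits. By Theorem~\ref{growing}, \eqref{high} holds conditionally
on $B$, uniformly on an event of probability tending to one. The probabilities
in \eqref{sum} therefore tend to zero. Together with \eqref{pert} and
\eqref{close}, this gives $P(l_1>b+\delta)\to0$ for every $\delta>0$, as
required.\qed

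\end{document}
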